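\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Oo}{O}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\CSpin}{CSpin}
\DeclareMathOperator{\Cl}{Cl}
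\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title[Motives of symplectic varieties]{The second cohomology of a symplectic variety determines its Andr\'e motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two deformation equivalent projective primitive symplectic varieties with $b_2\geq 4$ have isomorphic intersection cohomology motives, in the sense of Andr\'e, if and only if their second cohomology groups are isomorphic as rational Hodge structures. The singularities are arbitrary, no isometry is required, and nothing is assumed on the odd cohomology. Over a finitely generated field the condition can be tested on the $\ell$-adic cohomology in degree $2$. For hyper-K\"ahler varieties related by a Galois-equivariant Hodge isometry, we bound the degree of a field of definition of the isomorphism in terms of the deformation class. For the type $\mathrm{K3}^{[n]}$ the bound is $2$.
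\end{abstract}

\maketitle

\section{Introduction}

Within a deformation class, a hyper-K\"ahler variety is largely controlled by its second cohomology. Floccari \cite{Flo} established a motivic form of this principle. He showed that deformation equivalent hyper-K\"ahler varieties $X_1$ and $X_2$ over $K\subset\CC$, with Hodge isometric second cohomology, have isomorphic Andr\'e motives over some finite extension of $K$. His theorem requires $b_2>6$. When there is odd cohomology, it also requires that the motive of the Kuga--Satake variety of $X_i$ lie in the tannakian category generated by the motive of $X_i$.

We lower the bound to $b_2\geq 4$, remove the second hypothesis, and weaken the isometry to an isomorphism of Hodge structures, so that the condition becomes necessary as well as sufficient. We do so for all \emph{primitive symplectic varieties} \cite{BL}, the singular analogues of hyper-K\"ahler manifolds. For such a variety $X$ the appropriate pure motive is the intersection cohomology motive $\mathcal{IH}^*(X)$ of de Cataldo and Migliorini \cite{dCM}, and the appropriate deformations are the locally trivial ones. If $X$ is smooth, these are the usual motive and the usual deformations.

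\begin{theorem}[= Theorem \ref{thm:mot}]\label{intro:mot}
Let $X_1,X_2$ be deformation equivalent complex projective primitive symplectic varieties with $b_2\geq 4$. The Andr\'e motives $\mathcal{IH}^*(X_1)$ and $\mathcal{IH}^*(X_2)$ are isomorphic if and only if the Hodge structures $H^2(X_1,\QQ)$ and $H^2(X_2,\QQ)$ are isomorphic.

If $X_1,X_2$ are smooth and these Hodge structures are isometric, the isomorphism of motives can be chosen to induce an isomorphism of graded algebras in cohomology.
\end{theorem}

The known hyper-K\"ahler manifolds have $b_2\geq 7$, but smaller values do occur for singular varieties \cite{FM}. One always has $b_2\geq 3$. We expect the theorem to hold for $b_2=3$ too, but we do not prove this: such a variety has no non-trivial polarized locally trivial deformations, and our method does not apply.

\begin{corollary}[= Corollary \ref{cor:gal}]\label{intro:gal}
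Let $X_1,X_2$ be deformation equivalent projective primitive symplectic varieties with $b_2\geq4$ over a finitely generated field $K\subset\CC$. Assume that, for one prime $\ell$, their $\ell$-adic cohomology groups in degree $2$ are isomorphic as representations of an open subgroup of $\Gal(\bar K/K)$. Then $\mathcal{IH}^*(X_1)\cong\mathcal{IH}^*(X_2)$ over a finite extension $K'$ of $K$. In particular, for every prime $\ell'$, the $\ell'$-adic intersection cohomology groups of $X_1$ and $X_2$ are isomorphic representations of $\Gal(\bar K/K')$ in each degree.
\end{corollary}

For smooth varieties, Ito and Zou \cite{IZ}, building on work of Tang and Zou \cite{TZ}, recently proved the Mumford--Tate conjecture. Together with \cite{Flo}, this already yields a comparison of the $\ell$-adic representations for every $b_2$. It does not yield an isomorphism of motives, and we do not use it.

Our last result controls the field extension. Let $X$ be a hyper-K\"ahler variety. Consider the group of automorphisms of $H^*(X,\CC)$ generated by the monodromy operators and by the Looijenga--Lunts--Verbitsky (LLV) action of $\Spin(H^2(X,\CC))$. Let $\Delta_X$ be its subgroup acting trivially in degree $2$. This group is finite (Lemma \ref{lem:finite}) and depends only on the deformation class.

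\begin{theorem}[= Theorem \ref{thm:field}]\label{intro:field}
Let $X_1,X_2$ be deformation equivalent hyper-K\"ahler varieties with $b_2\geq4$ over a field $K\subset\CC$. Assume that there is a Hodge isometry between their second cohomology groups whose $\ell$-adic realization is $\Gal(\bar K/K)$-equivariant. Then their Andr\'e motives are isomorphic as graded algebras over an extension $K'/K$ of degree at most $|\Delta_{X_1}|$. For the type $\mathrm{K3}^{[n]}$ one can take $[K':K]\leq2$.
\end{theorem}

In general one cannot take $K'=K$; see Remark \ref{rem:kummer}.

We follow the strategy of \cite{FFZ} and \cite{Flo}: the action of the motivic Galois group splits into a Kuga--Satake part and a \emph{defect}, and the defect is invariant under deformation. Deformation arguments for $b_2\geq4$ appear in \cite{FFZ} and in the work of Soldatenkov, who proved that having an abelian motive is a deformation invariant for manifolds \cite{Sol} and for orbifolds \cite{SolOrb}. On intersection cohomology, the LLV algebra was determined by Felisetti, Shen and Yin \cite{FSY} in the presence of a symplectic resolution, and by Tighe \cite{Tig} for isolated singularities.

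Two further ingredients are needed. In \S\ref{sec:lie} we construct an action of $\so(H^2)$ on intersection cohomology by linear algebra, and we use the Poisson structure to show that it accounts for the whole variation of the Hodge structure. In \S\ref{sec:fam} we show that for $b_2\geq4$ every parallel transport operator between projective varieties can be realized through polarized families. This argument is local, and uses neither the global Torelli theorem nor the bounds on MBM classes used in \cite{Flo}. Theorem \ref{intro:mot} is proved in \S\ref{sec:mot}, and the arithmetic statements in \S\ref{sec:gal}.

\subsection*{Notation and conventions}
A \emph{primitive symplectic variety} is a normal compact K\"ahler variety $X$ with $H^1(X,\cO_X)=0$, such that $H^0(X_{\mathrm{reg}},\Omega^2)$ is spanned by a symplectic form which extends holomorphically to a resolution. A \emph{hyper-K\"ahler variety} is one which is smooth, projective and simply connected. A \emph{family} of primitive symplectic varieties is always proper and locally trivial, that is, a product locally on the total space. Deformation equivalence is generated by families over connected bases. For varieties over $K\subset\CC$ these notions refer to the base change to $\CC$, and $\bar K$ is the algebraic closure of $K$ in $\CC$.

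We write $\dim X=2n$, $b=b_2(X)$, and
\[
V_X=H^2(X,\QQ)(1),\qquad H_X=\bigoplus\nolimits_k IH^k(X,\QQ).
\]
Tate twists are ignored when only the underlying vector spaces matter.

\section{The Lie algebra action}\label{sec:lie}

\subsection{}\label{ss:facts}
Let $X$ be a primitive symplectic variety. It has rational singularities, and we use the following facts from \cite[\S\S2--5]{BL}.
\begin{enumerate}[label=(\alph*)]
\item The Hodge structure $H^2(X,\QQ)$ is pure with $h^{2,0}=1$. It embeds into the second cohomology of any resolution, with cokernel of type $(1,1)$.
\item The space $V_X$ carries the Beauville--Bogomolov form $q$, of signature $(3,b-3)$, which is locally constant in families. If $h$ is ample, then $h^\perp$ is the kernel of $v\mapsto\int vh^{2n-1}$, and on $h^\perp$ the form $q$ is a non-zero multiple of $\int vv'h^{2n-2}$.
\item There is a universal locally trivial deformation of $X$, the \emph{Kuranishi family}, over a ball $D$ with tangent space $H^1(X,T_X)$ of dimension $b-2$. The period map identifies $D$ with an open set of oriented positive $2$-planes $t\subset V_{X,\RR}$. The real $(1,1)$-classes on the fibre $X_t$ form $t^\perp$. A line bundle of class $h$ on $X_t$ extends, near $t$, over $D_h=\{t'\in D\mid t'\perp h\}$.
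\end{enumerate}
Rational K\"ahler classes are ample, and the projective fibres are dense in $D$ (see also \S\ref{ss:cone}). By a \emph{polarized family} we mean the restriction of a Kuranishi family to a connected open subset $U\subset D_h$ over which the rational class $h$ is ample. Locally on $U$, such a family embeds into some $\PP^m\times U$. The planes defined over $\QQ$ are dense in $U$, and the corresponding fibres have Picard rank $b-2$.

\subsection{}
Each $v\in V_X$ acts on $H_X$ by a cup-product operator $L_v$ of degree $2$. By local triviality, $V_X$, $H_X$ and this action are locally constant in families. A \emph{parallel transport operator} $\Psi\colon H_{X_1}\to H_{X_2}$ is a composition of parallel transports in families and of maps induced by isomorphisms. It comes with an isometry $\psi\colon V_{X_1}\to V_{X_2}$ such that $\Psi L_v=L_{\psi(v)}\Psi$.

If $X$ is projective, $IH^k(X,\QQ)$ is a pure Hodge structure, and $H_X$ satisfies Poincar\'e duality, hard Lefschetz and the Hodge--Riemann relations \cite{Sai88}. We then let $W_X\in\End(H_{X,\RR})$ and $w_X\in\so(V_{X,\RR})$ be the operators acting by $i(p-p')$ on classes of type $(p,p')$.

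Let $\mathfrak n_X$ be the Lie algebra of pairs $(x,a)$, with $x\in\End(H_X)$ of degree $0$ and $a\in\so(V_X)$, such that
\[
[x,L_v]=L_{a(v)}\quad\text{for all } v\in V_X .
\]
For instance, $(W_X,w_X)\in\mathfrak n_{X,\RR}$ if $X$ is projective. The kernel $\fa_X$ of $\mathfrak n_X\to\so(V_X)$ is the associative algebra of degree $0$ endomorphisms commuting with every $L_v$.

\begin{lemma}\label{lem:trace}
The form $\tr(yy')$ is non-degenerate on $\fa_X$, and the map $\mathfrak n_X\to\so(V_X)$ is surjective.
\end{lemma}

\begin{proof}
Both statements are invariant under deformation, so we may assume that $X$ has an ample class $h$. Let $J$ be the Weil operator and $\Lambda_h$ the dual Lefschetz operator. By the Hodge--Riemann relations there is an operator $*$, in the algebra generated by $L_h$, $\Lambda_h$ and the degree projectors, such that $(x,*Jx')$ is a scalar product on $H_{X,\RR}$. Here $(\,,)$ is the Poincar\'e pairing. The elements of $\fa_X$ commute with $\Lambda_h$, hence with $*$. The algebra $\fa_{X,\RR}$ is stable under conjugation by $J$ and under the Poincar\'e adjoint $y\mapsto y^\dagger$. It is therefore stable under the adjoint $y\mapsto J^{-1}y^\dagger J$ for the scalar product. This gives the first statement.

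The image of $\mathfrak n_{X,\RR}$ contains $w_{X_t}$ for a dense set of $t\in D$. Under $\so(V_{X,\RR})=\bigwedge^2V_{X,\RR}$, this element spans $\bigwedge^2t$. These lines span $\bigwedge^2V_{X,\RR}$, because $D$ is open in the Grassmannian.
\end{proof}

\subsection{}\label{ss:rho}
By the lemma, the orthogonal of $\fa_X$ for the trace form on $H_X$ is an ideal of $\mathfrak n_X$ which maps isomorphically to $\so(V_X)$. It is the graph of a representation
\[
\rho\colon\so(V_X)\to\End(H_X)
\]
commuting with $\fa_X$. The construction is natural in the following sense, over any field of coefficients. Let $u\colon H_{X_1}\to H_{X_2}$ be a graded isomorphism and $\bar u\colon V_{X_1}\to V_{X_2}$ an isometry, with $uL_vu^{-1}=\lambda L_{\bar u(v)}$ for a fixed scalar $\lambda\neq0$. Then
\begin{equation}\label{eq:natural}
u\rho(a)u^{-1}=\rho(\bar u a\bar u^{-1}).
\end{equation}

We also write $\rho$ for the corresponding representation of $\Spin(V_X)$, and $H_X^\pm$ for the $\pm1$-eigenspaces of $\rho(-1)$. Recall that $\CSpin(V_X)=\mathbb G_m\cdot\Spin(V_X)$ comes with an isogeny
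\[
(\pi,\Nm)\colon\CSpin(V_X)\to\SO(V_X)\times\mathbb G_m
\]
with kernel $\{\pm1\}$, where $\Nm(z)=z^2$ for $z\in\mathbb G_m$. We extend $\rho$ to a representation
\[
R\colon\CSpin(V_X)\to\GL(H_X)
\]
by letting $z\in\mathbb G_m$ act trivially on $H_X^+$ and by $z$ on $H_X^-$. Finally, for $X$ projective we put
\[
C_X=W_X-\rho(w_X)\in\fa_{X,\RR}.
\]

\begin{remark}\label{rem:smooth}
Let $X$ be a hyper-K\"ahler variety. By \cite{LL,Ver}, the LLV algebra contains a copy of $\so(V_X)$ which acts on $H_X$ by derivations, induces the standard representation in degree $2$, and contains $W_X$ after extension to $\RR$. This copy commutes with $\fa_X$ and is perfect, so it is orthogonal to $\fa_X$. Hence it is given by $\rho$. In particular $C_X=0$, and $H_X^+$ and $H_X^-$ are the even and the odd cohomology.
\end{remark}

For singular varieties the following statement will be enough.

\begin{theorem}\label{thm:constant}
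The operator $C_X$ is invariant under parallel transport in polarized families.
\end{theorem}

The proof rests on a commutator formula which, in the smooth case, is one of the relations of the LLV algebra.

\begin{proposition}\label{prop:commutator}
Let $\fX\subset\PP^m\times\DD$ be a family of primitive symplectic varieties over a disc with coordinate $s$, whose central fibre $X$ has Picard rank $b-2$. Let $\theta\in\End(\Gr_FH_{X,\CC})$ be the map induced by the Gauss--Manin derivative $\nabla_{\partial_s}$ at $s=0$. Then $\theta=[L_\alpha,e]$ for some $\alpha\in\NS(X)_\CC$ and some $e\in\End(\Gr_FH_{X,\CC})$.
\end{proposition}

\begin{proof}
We use Saito's theory of Hodge modules \cite{Sai88,Sai90}, in particular the strictness of direct images under projective morphisms. For a subvariety $Z$ of a complex manifold $M$, let $(\mathcal M_Z,F)$ be the filtered right $\mathcal D_M$-module underlying the intersection complex of $Z$. Put $N_Z=\Gr^F\mathcal M_Z$. It is a module over $\operatorname{Sym}T_M$, and we write $m_\xi$ for the action of a vector field $\xi$. The ideal of $Z$ annihilates $N_Z$, by \cite[Lemme 3.2.6]{Sai88}.

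\emph{Step 1: if $\xi$ preserves the ideal of $Z$, then $m_\xi=0$.}
We may pass to left modules, which only changes the sign of $m_\xi$. Let $\phi\colon\DD\times M'\to M$ be the local flow of $\xi$, with $M'\subset M$ open and with time coordinate $\epsilon$. Both $\phi$ and the projection $\pr$ to $M'$ are submersions, and $\phi^{-1}(Z)=\pr^{-1}(Z)$. Hence $\phi^*(\mathcal M_Z,F)\cong\pr^*(\mathcal M_Z,F)$, since both underlie the intersection complex of this subvariety. The operator $\partial_\epsilon$ preserves each step of the filtration of the second module, and so also of the first. On the first it acts by $\partial_\epsilon(1\otimes x)=1\otimes\xi x$. Thus $\xi F_k\subset F_k$ for all $k$, as claimed.

\emph{Step 2: an action of $H^1(X,T_X)$.}
Embed $X$ into a smooth projective variety $M$. The graded de Rham complex of $\mathcal M_X$ is the Koszul complex
\[
\mathcal E_M=\bigl(N_X\otimes\textstyle\bigwedge^\bullet T_M,\ d\bigr).
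\]
It is a complex of $\cO_X$-modules with hypercohomology $\Gr_FH_{X,\CC}$. For a section $\xi$ of $\bigwedge^\bullet T_M|_X$, let $e_\xi$ be the exterior product with $\xi$. For a section $\xi$ of $T_M|_X$ we have
\begin{equation}\label{eq:cartan}
de_\xi+e_\xi d=m_\xi .
\end{equation}
By Step 1 the right-hand side vanishes when $\xi$ lies in the sheaf $T_X\subset T_M|_X$ of derivations of $\cO_X$. Cup product therefore defines a map
\[
\tau\colon H^1(X,T_X)\to\End(\Gr_FH_{X,\CC}).
\]
This map does not change if we replace the embedding by a lift $X\to M\times M''$, with $M''$ smooth and projective. Indeed, the direct image under the projection identifies the two Hodge modules. The resulting quasi-isomorphism $\mathcal E_{M\times M''}\to\mathcal E_M$ is the projection on polyvectors, so it commutes with $e_\xi$ for $\xi\in T_X$.

\emph{Step 3: $\theta=\pm\tau(\eta)$, where $\eta$ is the Kodaira--Spencer class.}
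Take $M=\PP^m$. By local triviality, we can cover $X$ by open subsets of $M\times\DD$ carrying relative vector fields $\nu_j$ such that $\partial_s+\nu_j$ preserves the ideal of $\fX$. The cocycle $(\nu_k-\nu_j)|_X$ represents $\pm\eta$. The flow of $\partial_s+\nu_j$ locally identifies $(M\times\DD,\fX)$ with $(M,X)\times\DD$. So $s$ is a non-zero-divisor on $N_\fX$, and $N_\fX/sN_\fX=N_X$.

By strictness for $M\times\DD\to\DD$, the graded Hodge bundles of our variation are the higher direct images of the relative Koszul complex $N_\fX\otimes\bigwedge^\bullet T_M$. The graded connection is induced by $\pm m_{\partial_s}$. These direct images are locally free, so we may restrict to $s=0$: the map $\pm\theta$ is induced by the endomorphism $m_{\partial_s}$ of $\mathcal E_M$. By Step 1 for $Z=\fX$ and by \eqref{eq:cartan}, on the $j$-th open set we have
\[
m_{\partial_s}=-m_{\nu_j}=-(de_{\nu_j}+e_{\nu_j}d).
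\]
On the \v Cech complex of $\mathcal E_M$, the cochain $(e_{\nu_j})$ thus gives a homotopy between $\pm m_{\partial_s}$ and the cup product with $(e_{\nu_k-\nu_j})$. This proves the claim.

\emph{Step 4: the commutator.}
By Step 2 we may now take for $M$ a product of projective spaces whose line bundles span $\NS(X)_\QQ$. Since $X$ is normal, the Poisson bracket extends from $X_{\mathrm{reg}}$ to $X$. It defines a global section $\beta$ of $\bigwedge^2T_M|_X$, whose contraction $\beta(\zeta)$ with any $1$-form $\zeta$ lies in $T_X$. In local coordinates $x_j$ on $M$, formula \eqref{eq:cartan} and Step 1 give
\[
[d,e_\beta]=\pm\sum\nolimits_j m_{\beta(dx_j)}\,e_{\partial/\partial x_j}=0 .
\]
Hence $e_\beta$ induces an endomorphism $e$ of $\Gr_FH_{X,\CC}$.

A class $\alpha\in H^1(M,\Omega^1_M)$ acts on the hypercohomology of $\mathcal E_M$ through the contractions $\iota_\zeta$ with $1$-forms, and this action is $L_\alpha$ up to a constant. We have $[\iota_\zeta,e_\beta]=e_{\beta(\zeta)}$. So $\tau(\beta(\alpha))$ is a constant multiple of $[L_\alpha,e]$.

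It remains to see that $\alpha\mapsto\beta(\alpha)$ maps $\NS(X)_\CC$ onto $H^1(X,T_X)$. The symplectic form identifies $T_X$ with the sheaf $\Omega_X^{[1]}$ of reflexive $1$-forms, and our map with the Chern class map to $H^1(X,\Omega_X^{[1]})$. For a resolution $r\colon\tilde X\to X$ we have $\Omega^{[1]}_X=r_*\Omega^1_{\tilde X}$, by \cite[Corollary 1.8]{KS}. The composition with the map to $H^1(\tilde X,\Omega^1_{\tilde X})$ is injective by \S\ref{ss:facts}(a). Our map is therefore injective, and both of its sides have dimension $b-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
Trivialize the local systems over a small open subset of the base, and write $W_t$, $C_t$ for the operators at $t$. Let $y\in\fa_\CC$. By the definition of $\rho$ we have $\tr(C_ty)=\tr(W_ty)$. By Lemma \ref{lem:trace}, it suffices to show that this function of $t$ is constant.

Identify $\Gr_FH_\CC$ with $H_\CC$ by the Hodge decomposition at $t$. This respects $L_\alpha$ for $\alpha$ of type $(1,1)$. By Griffiths transversality, each derivative of $W_t$ is a linear combination of a map $\theta$ as above and its complex conjugate. At a point of Picard rank $b-2$, Proposition \ref{prop:commutator} gives
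\[
\tr(\theta y)=\tr([L_\alpha,e]y)=\tr(e[y,L_\alpha])=0 .
\]
The same holds for $\bar\theta$, as $\fa_\CC$ is stable under conjugation. Such points are dense, so the derivatives of $\tr(W_ty)$ vanish everywhere.
\end{proof}

\section{Motives}\label{sec:mot}

\subsection{}\label{ss:motives}
Let $\cG$ be the motivic Galois group of Andr\'e's semisimple tannakian category of motives over $\CC$ \cite{And96}. We identify a motive with its Betti realization, viewed as a representation of $\cG$. A linear map is \emph{motivated} if it is $\cG$-equivariant. We use three results of \cite{And96}.
\begin{enumerate}[label=(\alph*)]
\item Hodge classes on abelian varieties are motivated (Th\'eor\`eme 0.6.2).
\item In a smooth projective family over a smooth connected algebraic variety, the monodromy invariants form a submotive of the cohomology of each fibre. A global flat class which is motivated at one point is motivated at every point (Th\'eor\`eme 0.5 and \S5).
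\item For a variety over $K\subset\CC$, each motivated class over $\CC$ is defined over a finite extension of $K$. It is defined over $K$ if its $\ell$-adic realization is Galois invariant (\S2.5).
\end{enumerate}

Let $X$ be a projective primitive symplectic variety, with a projective resolution $\tilde X$. Then $H_X$ is a subquotient of $H^*(\tilde X,\QQ)$, namely the summand with full support in the graded piece of perversity zero. By \cite{dCM} it is a subquotient motive, and this is $\mathcal{IH}^*(X)$. It does not depend on $\tilde X$, as one sees by pulling back to a common resolution. By \S\ref{ss:facts}(a), $V_X$ is cut out in $H^2(\tilde X,\QQ)(1)$ by classes of curves, so it is a submotive. The action $V_X\otimes H_X\to H_X(1)$ is motivated, and so is $q$, by \S\ref{ss:facts}(b).

Let $\fX\to U$ be a polarized family. The functorial resolution of the total space commutes with local product decompositions \cite{Wlo}. Locally on $U$, it therefore gives a smooth projective family $\tilde\fX\to U$ of resolutions, in whose cohomology the $V_{X_t}$ and the $H_{X_t}$ are flat subquotients.

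\subsection{}\label{ss:spread}
Our families have analytic bases. They are brought within the scope of \S\ref{ss:motives}(b) as follows. Let $\fY\subset\PP^m\times U$ be a smooth projective family over a connected complex manifold. Let $\xi_1,\dots,\xi_r$ be flat rational classes on powers of the fibres which are Hodge at every point. Then there are a smooth connected quasi-projective variety $Z$, a smooth projective family over $Z$ with global flat Hodge classes $\xi_j'$, and holomorphic maps
\[
U\longleftarrow U'\longrightarrow Z,
\]
with $U'$ irreducible and $U'\to U$ surjective, such that the two families and their classes agree over $U'$.

Indeed, start with a resolution $Z$ of the Zariski closure of the image of $U$ in the Hilbert scheme of smooth subvarieties of $\PP^m$. Let $U'$ be the component of the fibre product which dominates $U$. The class $\xi_1$ lifts $U'\to Z$ to a connected component of the locus of Hodge classes. By \cite{CDK}, this component is algebraic and finite over $Z$. Replace $Z$ by a resolution of the Zariski closure of the image of $U'$ in it, modify $U'$ as before, and repeat for the other classes.

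\begin{lemma}\label{lem:deformation}
Let $\fY\to U$ be as above. Let $M_t$, $M'_t$ be flat subquotients of tensor constructions on $H^*(Y_t,\QQ)$ which are subquotient motives for every $t$. Let $\varphi_t\colon M_t\to M_t'$ be a flat family of morphisms of Hodge structures. If $\varphi_t$ is motivated for one $t$, then it is motivated for all $t$.
\end{lemma}

\begin{proof}
The hyperplane class provides flat motivated polarizations. By taking orthogonal complements, we identify $M_t$ and $M'_t$ with the images of flat motivated projectors. Then $\varphi_t$ is given by finitely many flat Hodge classes on powers of $Y_t$. Apply \S\ref{ss:spread} and \S\ref{ss:motives}(b).
\end{proof}

\subsection{}
For the rest of this section, all varieties are projective and $b\geq4$. Let $S_X=\Cl(V_X)$ be the Clifford algebra, on which $\CSpin(V_X)$ acts faithfully by left multiplication. The homomorphism
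\[
\CC^\times\to\CSpin(V_X)(\RR),\qquad re^{i\vartheta}\mapsto r\exp(\vartheta w_X),
\]
defines a Hodge structure of weight $1$ on $S_X$. For $h$ ample, $S_X$ is a sum of copies of the Kuga--Satake structure $\Cl^+(h^\perp)$ of \cite{Del}. Hence $S_X=H^1(A_X,\QQ)$ for an abelian variety $A_X$. In a polarized family these varieties form, locally on the base, a polarized family $\mathfrak A\to U$ of abelian varieties.

By \S\ref{ss:motives}(a), the action of $\cG$ on $S_X$ is a homomorphism
\[
\kappa_X\colon\cG\to\MT(S_X)\subset\CSpin(V_X),
\]
where $\MT$ denotes the Mumford--Tate group. The character $\Nm\circ\kappa_X$ is that of $\QQ(-1)$. For smooth $X$ the next statement is due to Andr\'e \cite{AndHK}, whose monodromy argument we adapt.

\begin{proposition}\label{prop:KS}
The group $\cG$ acts on $V_X$ through $\pi\circ\kappa_X$.
\end{proposition}

\begin{proof}
We must show that left multiplication $V_X\to\End(S_X)$, which is a morphism of Hodge structures, is motivated. Put $X$ in a polarized family over a small ball $U\subset D_h$, trivialize the local systems, and let $\fY=\tilde\fX\times_U\mathfrak A$. By Lemma \ref{lem:deformation}, we may assume that $X$ has Picard rank $b-2\geq2$.

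The reductive group $G=\CSpin(h^\perp)\subset\GL(V\oplus S)$ is the stabilizer of finitely many tensors, and these are Hodge on all of $U$. Apply \S\ref{ss:spread} to these tensors and to projectors onto $V$ and $S$. We obtain a variation of Hodge structures $V\oplus S$ over $Z$ whose generic Mumford--Tate group lies in $G$. It contains $\Spin(h^\perp)$, because the $w_t$ for $t\in U$ span $\so(h^\perp)_\RR$.

By \cite[Theorem 1]{And92}, the connected algebraic monodromy group $\Gamma$ is a normal subgroup of $\Spin(h^\perp)$. If it were a proper subgroup, it would act trivially on a non-zero ideal $\mathfrak i$ of the semisimple Lie algebra $\so(h^\perp)$. By the theorem of the fixed part, the component of $w_t$ in $\mathfrak i_\RR$ would be constant. This is impossible, as these components span $\mathfrak i_\RR$. So $\Gamma=\Spin(h^\perp)$.

By \S\ref{ss:motives}(b), applied to a finite cover of $Z$, the group $\cG$ preserves the $\Gamma$-invariants in each tensor space on $V_X\oplus S_X$. Since $\Gamma$ is reductive, $\cG$ normalizes it. Let $\gamma\in\cG(\bar\QQ)$ act on $V_X$ by $\gamma_V$. The Lie algebra of $\Gamma$ is $\so(h^\perp)$ acting diagonally, so the isometry $u=\pi(\kappa_X(\gamma))^{-1}\gamma_V$ centralizes $\so(h^\perp)$. It fixes $h$, and hence is a scalar on $h^\perp$. Both of its factors fix all divisor classes, and $h^\perp$ contains a non-zero divisor class. Thus $u=1$.
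\end{proof}

\subsection{}
Let $\gamma_H$ denote the action of $\gamma\in\cG$ on $H_X$. By \eqref{eq:natural} and Proposition \ref{prop:KS}, the operators $\gamma_H$ and $R(\kappa_X(\gamma))$ induce the same conjugation on $\rho(\so(V_X))$. We can therefore write
\begin{equation}\label{eq:defect}
\gamma_H=\delta_X(\gamma)\,R(\kappa_X(\gamma)),
\end{equation}
where $\delta_X(\gamma)$ commutes with $\rho(\Spin(V_X))$. It then preserves $H_X^\pm$, so it commutes with the whole image of $R$. The representation $\delta_X$ of $\cG$ takes the place of the defect group of \cite{FFZ}. Its definition does not require $S_X$ to lie in the tannakian category generated by $H_X$.

\begin{proposition}\label{prop:defect}
For every parallel transport operator $\Psi\colon H_{X_1}\to H_{X_2}$ and every $\gamma\in\cG$, we have $\Psi\,\delta_{X_1}(\gamma)=\delta_{X_2}(\gamma)\,\Psi$.
\end{proposition}

\begin{proof}
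By Theorem \ref{thm:connect}, it is enough to consider a polarized family over a small ball $U$. Trivialize the local systems, and fix $t_0\in U$. By \eqref{eq:natural}, $R$ does not depend on $t$. Since $S$ is a faithful representation of the reductive group $\CSpin(V)$, the representation $R$ is isomorphic to a direct summand $H'$ of a sum of tensor spaces on $S$. This gives a flat family of motives $H'_t$, on which $\cG$ acts through $\kappa_{X_t}$.

Consider the flat subspace
\[
M_t=\Hom_{\CSpin(V)}(H',H)\subset\Hom(H'_t,H_{X_t}).
\]
By \eqref{eq:defect} it is a submotive, on which $\gamma$ acts by composition with $\delta_{X_t}(\gamma)$. In the same way, the infinitesimal generator of the unit circle of the Deligne torus acts on $M_t$ by composition with $C_{X_t}$. The weight grading of $M_t$ is constant. By Theorem \ref{thm:constant}, the identity map $M_{t_0}\to M_t$ is thus a morphism of Hodge structures for every $t$.

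This map is motivated for $t=t_0$. By Lemma \ref{lem:deformation}, applied to the product of $\tilde\fX\times_U\mathfrak A$ with its fibre at $t_0$, it is motivated for all $t$. As $M_t$ contains an isomorphism $H'\to H$, we conclude that $\delta_{X_t}=\delta_{X_{t_0}}$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\Psi\colon H_{X_1}\to H_{X_2}$ be a parallel transport operator, $E$ a field of characteristic $0$, and $g\in\CSpin(V_{X_1})(E)$. If $\psi\circ\pi(g)$ is an $E$-linear combination of morphisms of Hodge structures, then $\Psi\circ R(g)$ is an $E$-linear combination of motivated maps.
\end{proposition}

\begin{proof}
We use $\psi$ and $\Psi$ to identify the vector spaces attached to $X_1$ and $X_2$. This identifies the two representations $R$, and also the two defects, by Proposition \ref{prop:defect}. Both $\kappa_{X_1}$ and $\kappa_{X_2}$ factor through the connected group $P=\MT(S_{X_1}\oplus S_{X_2})$. By hypothesis, $\pi(g)\colon V_{X_1,E}\to V_{X_2,E}$ is $P$-equivariant. So the homomorphisms $g\kappa_{X_1}g^{-1}$ and $\kappa_{X_2}$ have the same composition with $\pi$. They also have the same norm. Since $(\pi,\Nm)$ is an isogeny and $P$ is connected, they are equal. By \eqref{eq:defect}, $R(g)$ intertwines the two actions of $\cG$.
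\end{proof}

\subsection{}\label{ss:linalg}
We need two standard facts of linear algebra.
\begin{enumerate}[label=(\alph*)]
\item Over an algebraically closed field of characteristic $0$, isomorphic orthogonal representations of a group are isometric. Indeed, let $\varphi$ be an isomorphism, with adjoint $\varphi^*$. The automorphism $\varphi^*\varphi$ has a square root $s$ which is a polynomial in $\varphi^*\varphi$, and $\varphi s^{-1}$ is an equivariant isometry.
\item If a $\QQ$-vector space of linear maps contains an isomorphism after extension of scalars, then it contains an isomorphism, since the determinant is a non-zero polynomial on it.
\end{enumerate}

We can now prove Theorem \ref{intro:mot}. The lifting of an isometry to $\CSpin$ is done as in \cite{Flo}.

\begin{theorem}\label{thm:mot}
Let $X_1,X_2$ be deformation equivalent complex projective primitive symplectic varieties with $b\geq4$. The motives $H_{X_1}$ and $H_{X_2}$ are isomorphic if and only if the Hodge structures $V_{X_1}$ and $V_{X_2}$ are isomorphic. If $X_1,X_2$ are hyper-K\"ahler varieties and there is a Hodge isometry $f\colon V_{X_1}\to V_{X_2}$, then there is a motivated isomorphism of graded algebras $F\colon H_{X_1}\to H_{X_2}$.
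\end{theorem}

A smooth primitive symplectic variety is simply connected \cite{Sch}, so the last statement covers all smooth $X_i$.

\begin{proof}
Assume that the motives are isomorphic. By \S\ref{ss:facts}(a), the Hodge structure $IH^2(X_i,\QQ)(1)$ is the sum of $V_{X_i}$ and of a trivial Hodge structure, whose dimension does not depend on $i$. By semisimplicity, $V_{X_1}\cong V_{X_2}$.

Conversely, assume that $V_{X_1}\cong V_{X_2}$, and choose a parallel transport operator $\Psi$. Apply \S\ref{ss:linalg}(a) to the Mumford--Tate group of $V_{X_1}\oplus V_{X_2}$. We get an isometry $f$ over $\bar\QQ$ which is a linear combination of morphisms of Hodge structures. After composing $f$ with the reflection in an ample class if necessary, $\psi^{-1}f$ has determinant $1$. So $\psi^{-1}f=\pi(g)$ with $g\in\CSpin(V_{X_1})(\bar\QQ)$. By Proposition \ref{prop:lift}, the isomorphism $\Psi R(g)$ is a linear combination of motivated maps. We conclude by \S\ref{ss:linalg}(b).

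For the last statement we start from the given rational $f$. The kernel of $\pi$ is $\mathbb G_m$, so by Hilbert's Theorem 90 we may take $g$ rational. Define $F$ in degree $k$ as $\Nm(g)^{\lfloor k/2\rfloor}\,\Psi R(g)$. This is a rational motivated isomorphism. Write $g=zg_0$, with $z\in\bar\QQ^\times$ and $g_0\in\Spin(V_{X_1})(\bar\QQ)$. By Remark \ref{rem:smooth},
\begin{equation}\label{eq:F}
F=z^k\,\Psi\rho(g_0)\quad\text{in degree } k,
\end{equation}
and $\rho(g_0)$ is an algebra automorphism. Hence $F$ is an isomorphism of graded algebras.
\end{proof}

\begin{remark}
By \eqref{eq:defect}, the motive $H_X$ lies in the tannakian category generated by abelian varieties if and only if the representation $\delta_X$ does. By Proposition \ref{prop:defect}, this property is invariant under deformation for all projective primitive symplectic varieties with $b\geq4$. This extends the results of \cite{Sol,SolOrb}.
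\end{remark}

\section{Galois representations}\label{sec:gal}

\subsection{}
For $X$ over $K\subset\CC$, we identify $V_X\otimes\QQ_\ell$ and $H_X\otimes\QQ_\ell$ with the corresponding \'etale cohomology groups of $X_{\bar K}$. We begin with Corollary \ref{intro:gal}.

\begin{corollary}\label{cor:gal}
Let $X_1,X_2$ be deformation equivalent projective primitive symplectic varieties with $b\geq4$ over a finitely generated field $K\subset\CC$. Assume that $V_{X_1}\otimes\QQ_\ell$ and $V_{X_2}\otimes\QQ_\ell$ are isomorphic representations of an open subgroup of $\Gal(\bar K/K)$. Then $\mathcal{IH}^*(X_1)\cong\mathcal{IH}^*(X_2)$ over a finite extension of $K$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:mot} and \S\ref{ss:motives}(c), it suffices to show that $V_{X_1}\cong V_{X_2}$ as Hodge structures. For this we may replace $K$ by any finitely generated extension in $\CC$. So we may assume that the given isomorphism is $\Gal(\bar K/K)$-equivariant and that the $A_{X_i}$ are defined over $K$. By \S\ref{ss:motives} and Proposition \ref{prop:KS}, we may also assume that $\Gal(\bar K/K)$ acts on the $\ell$-adic realizations of the $S_{X_i}$ and the $V_{X_i}$ through $P(\QQ_\ell)$, where $P=\MT(S_{X_1}\oplus S_{X_2})$. We obtain homomorphisms
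\[
k_i\colon\Gal(\bar K/K)\to\CSpin(V_{X_i})(\QQ_\ell)
\]
with the same norm, which lift the actions on the $V_{X_i}\otimes\QQ_\ell$.

By \S\ref{ss:linalg}(a) there is a Galois-equivariant isometry $f$ from $V_{X_1}\otimes\bar\QQ_\ell$ to $V_{X_2}\otimes\bar\QQ_\ell$. It induces an isomorphism $\Cl(f)$ of Clifford algebras. The homomorphisms $\Cl(f)\circ k_1$ and $k_2$ have the same composition with $(\pi,\Nm)$, so they agree on an open subgroup of index at most $2$. The map $\Cl(f)\colon S_{X_1}\otimes\bar\QQ_\ell\to S_{X_2}\otimes\bar\QQ_\ell$ is equivariant for this subgroup. By Faltings's theorem \cite[Chapter VI]{FW}, it is a linear combination of maps induced by homomorphisms of abelian varieties. Hence it is $P$-equivariant.

Conjugation by $\Cl(f)$ takes left multiplication by $v$ to left multiplication by $f(v)$. So $f$ is $P$-equivariant too, and we conclude by \S\ref{ss:linalg}(b).
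\end{proof}

\subsection{}
Let now $X$ be a hyper-K\"ahler variety, and let $\Mon(X)\subset\GL(H_X)$ be the group of parallel transport operators from $X$ to itself. It normalizes $\fa_X$ and $\rho(\Spin(V_X))$. We put
\[
\mathbf M_X=\Mon(X)\cdot\rho(\Spin(V_X)),\qquad
\Delta_X=\ker\bigl(\mathbf M_X(\CC)\to\Oo(V_{X,\CC})\bigr).
\]

\begin{lemma}\label{lem:finite}
The group $\mathbf M_X$ is algebraic, with identity component $\rho(\Spin(V_X))$. In particular, $\Delta_X$ is finite.
\end{lemma}

\begin{proof}
We must show that $\Mon(X)$ meets only finitely many cosets of $\rho(\Spin(V_X))$. By Remark \ref{rem:smooth}, $\fa_X$ commutes with the Weil operator. The proof of Lemma \ref{lem:trace} then shows that $\tr(yy^\dagger)$ is positive definite on $\fa_X$, and that $\fa_X$ is semisimple. The action of $\Mon(X)$ on $\fa_X$ preserves this form and a lattice. Hence a subgroup $\Gamma\subset\Mon(X)$ of finite index centralizes $\fa_X$. We may assume that $\Gamma$ maps to the identity component of $\Oo(V_{X,\RR})$.

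Each $u\in\Gamma$ can be written as $u=\rho(g)c$, with $g\in\Spin(V_X)(\RR)$ and $c$ in the centre of $\fa_{X,\RR}$. We have $c^\dagger c=1$, so the eigenvalues of $c$ have absolute value $1$. Let $E\subset\CC$ be a Galois number field which splits the centre of $\fa_X$. Let $H_{X,E}=\bigoplus H_j$ be the decomposition into eigenspaces of the centre, and let $c$ act on $H_j$ by $c_j$. As $\Spin(V_X)$ has no non-trivial characters,
\[
\det(u|H_j)=c_j^{\dim H_j}.
\]
These determinants are algebraic integers of $E$ of absolute value $1$, and $\Gal(E/\QQ)$ permutes them. They are therefore roots of unity in $E$. This leaves finitely many possibilities for $c$.
\end{proof}

\begin{theorem}\label{thm:field}
Let $X_1,X_2$ be deformation equivalent hyper-K\"ahler varieties with $b\geq4$ over $K\subset\CC$. Let $f\colon V_{X_1}\to V_{X_2}$ be a Hodge isometry such that $f\otimes\QQ_\ell$ is $\Gal(\bar K/K)$-equivariant. Then there is an isomorphism of graded algebras $F\colon H_{X_1}\to H_{X_2}$ which is motivated over an extension $K'/K$ of degree at most $|\Delta_{X_1}|$. For the type $\mathrm{K3}^{[n]}$ we have $|\Delta_{X_1}|\leq2$.
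\end{theorem}

\begin{proof}
Choose a parallel transport operator $\Psi$. Using the reflection in an ample class defined over $K$, we may assume that $\det(\psi^{-1}f)=1$. Let $F$ and $g_0$ be as in \eqref{eq:F}, put $F_0=\Psi\rho(g_0)$, and fix an embedding $\bar\QQ\subset\bar\QQ_\ell$. The Galois group acts $\bar\QQ_\ell$-linearly, by conjugation, on $\Hom(H_{X_1},H_{X_2})\otimes\bar\QQ_\ell$. We claim that the orbit of $F_0$ lies in $\Psi\cdot\mathbf M_{X_1}(\bar\QQ_\ell)$.

Let $\sigma\in\Gal(\bar K/K)$. It acts on $V_{X_1}\otimes\QQ_\ell$ by an isometry, by \S\ref{ss:facts}(b). So it normalizes $\rho(\Spin(V_{X_1}))$, by \eqref{eq:natural}. It remains to consider $\sigma\Psi\sigma^{-1}$.

By Theorem \ref{thm:connect}, $\Psi$ is a composition of parallel transports in polarized families. Locally on their bases, these are pulled back from Hilbert schemes. Thus $\Psi$ is obtained by transport along paths in a chain of smooth projective families over connected $\CC$-schemes $B_j$ of finite type. Extend $\sigma$ to an automorphism of $\CC$. The conjugate families, over the connected schemes $B_j^\sigma$, form a chain from $X_1^\sigma=X_1$ to $X_2^\sigma=X_2$. Their fibres are smooth projective deformations of $X_1$, hence hyper-K\"ahler. The operator $\sigma\Psi\sigma^{-1}$ is the transport along \'etale paths in the $B_j^\sigma$. Topological paths are dense among \'etale paths, so it is an $\ell$-adic limit of elements of $\Psi\cdot\Mon(X_1)$. It therefore lies in the closed set $\Psi\cdot\mathbf M_{X_1}(\QQ_\ell)$. This proves the claim.

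Every element of the orbit of $F_0$ equals $f$ in degree $2$. By the claim, the orbit has at most $|\Delta_{X_1}|$ elements. Let $K'$ be the fixed field of the stabilizer. By \eqref{eq:F}, $F$ is $\Gal(\bar K/K')$-equivariant, and so it is motivated over $K'$ by \S\ref{ss:motives}(c).

For the type $\mathrm{K3}^{[n]}$, the Zariski closure of $\Mon(X_1)$ is $\Oo(V_{X_1})$ if $n\leq2$ and $\Oo(V_{X_1})\times\ZZ/2\ZZ$ if $n\geq3$; see \cite[Lemma 4.11]{Mar} and \cite[\S3.5]{Obe}. It has the same dimension as $\mathbf M_{X_1}$, so it contains the identity component and equals $\mathbf M_{X_1}$. The last statement follows.
\end{proof}

\begin{remark}\label{rem:kummer}
Some extension of $K$ is needed in general. Let $E_1$ be an elliptic curve with transcendental $j$-invariant, and let $K$ be the field generated over $\QQ(j)$ by its $3$-torsion. Let $E_2$ be the quotient of $E_1$ by a subgroup of order $3$. The Galois image on $E_1[9]$ contains the kernel of $\mathrm{SL}_2(\ZZ/9\ZZ)\to\mathrm{SL}_2(\ZZ/3\ZZ)$, so the action on $E_2[3]$ is not trivial.

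Let $X_i$ be the generalized Kummer fourfold of $A_i=E_i^2$. The isogeny $A_1\to A_2$ has degree $9$. One third of the pull-back on $H^2$ extends to a Galois-equivariant Hodge isometry between $V_{X_2}$ and $V_{X_1}$. On the other hand, $H^4(X_i,\QQ_\ell(2))$ is the sum of a representation which depends only on the isogeny class of $A_i$ and of the permutation representation on $A_i[3]$; see \cite{GS}, and \cite{FH}, where this phenomenon is studied. Hence the motives of $X_1$ and $X_2$ are not isomorphic over $K$.
\end{remark}

\section{Polarized families of symplectic varieties}\label{sec:fam}

This section is independent of \S\S\ref{sec:mot}--\ref{sec:gal}, where the following result was used. For hyper-K\"ahler varieties with $b>6$, the existence of a chain of projective families between $X_1$ and $X_2$ was proved in \cite[\S5]{Flo}.

\begin{theorem}\label{thm:connect}
Let $X_1,X_2$ be projective primitive symplectic varieties with $b\geq4$. Every parallel transport operator from $X_1$ to $X_2$ is a composition of parallel transports in polarized families and of maps induced by isomorphisms.
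\end{theorem}

\subsection{}\label{ss:cone}
Let $p\colon\fX\to D$ be a Kuranishi family, and identify all the $V_{X_t}$ with a fixed space $V$. Consider
\begin{align*}
\mathcal I&=\{(t,\omega)\in D\times V_\RR\mid \omega\perp t,\ q(\omega)>0\},\\
\cK&=\{(t,\omega)\in\mathcal I\mid \omega\text{ is a K\"ahler class on }X_t\}.
\end{align*}
The set $\mathcal I$ is a manifold. Its projection to $V_\RR$ is a submersion, because it is equivariant for the local action of $\SO(V_\RR)\times\RR_{>0}$, whose orbits of positive vectors are open.

The subset $\cK$ is open in $\mathcal I$. This is the stability of K\"ahler classes under deformation (compare \cite[\S6]{BGL}), and we recall the argument. Let $(t_0,\omega_0)\in\cK$, and work over a small ball around $t_0$, with a fine Stein cover of $\fX$. Represent a basis of $V_\RR$ by real \v Cech cocycles $c_k$. The sheaf $R^2p_*\cO_\fX$ is a line bundle and commutes with base change. So we can write $c_k=a_kc+\check\delta g_k$, where $c$ is a cocycle generating this line bundle, the $a_k$ are holomorphic functions of $t$, and the $g_k$ are holomorphic $1$-cochains. If $\omega=\sum x_k[c_k]$ has type $(1,1)$ at $t$, then $\sum x_ka_k(t)=0$. In that case $\sum x_k\operatorname{Im}g_k$ is a cocycle of pluriharmonic functions on $X_t$ representing $\omega$, up to normalization. A partition of unity turns it into local potentials which depend smoothly on $(t,\omega)$. After adding a fixed smooth function on $\fX$, these potentials are strictly plurisubharmonic for $(t,\omega)=(t_0,\omega_0)$. They remain so for nearby $(t,\omega)$.

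It follows that $\cK_\QQ=\{(t,h)\in\cK\mid h\in V\}$ is dense in $\cK$. The projection $\cK\to D$ is open and surjective with convex fibres, so $\cK$ is connected. The image of $\cK_\QQ$ in $D$ is the set of projective fibres, which is thus dense.

\begin{proposition}\label{prop:local}
If $b\geq4$, any two projective fibres of $\fX\to D$ are joined by a finite chain of polarized subfamilies.
\end{proposition}

\begin{proof}
For $h\in V$, the set $\cK_h=\{t\mid(t,h)\in\cK\}$ is open in $D_h$, and its connected components are bases of polarized families. Consider the equivalence relation on $\cK_\QQ$ generated by two moves:
\begin{itemize}
\item $(t,h)\sim(t,h')$, whenever both points are in $\cK_\QQ$;
\item $(t,h)\sim(t',h)$, whenever $t$ and $t'$ lie in the same component of $\cK_h$.
\end{itemize}
We must show that there is only one class. Since $\cK$ is connected and $\cK_\QQ$ is dense, it suffices to show that each $(t_0,\omega_0)\in\cK$ has a neighbourhood in which all points of $\cK_\QQ$ are equivalent.

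As $\cK\to V_\RR$ is a submersion, $(t_0,\omega_0)$ has an open neighbourhood $\mathcal U\subset\cK$ whose non-empty fibres over $V_\RR$ are connected. Since $b\geq4$, there is a vector $v_0\in V_\RR$ with $q(v_0)<0$ which is orthogonal to $t_0$ and to $\omega_0$. For $(\omega,v)$ near $(\omega_0,v_0)$, let $t(\omega,v)$ be the orthogonal projection of the plane $t_0$ to $\langle\omega,v\rangle^\perp$. It varies continuously, it depends only on the span $\langle\omega,v\rangle$, and $t(\omega_0,v_0)=t_0$. So there are neighbourhoods $B$ of $\omega_0$ and $B'$ of $v_0$ such that
\[
(t(\omega,v),\omega)\in\mathcal U\quad\text{for all }\omega\in B,\ v\in B'.
\]
Choose a basis $v_1,\dots,v_b$ of $V$ consisting of rational vectors in $B'$. Shrink $B$ to a box $\{\omega_0+\sum a_jv_j : |a_j|<\epsilon\}$.

Let $(t,h)$ and $(t',h')$ be points of $\mathcal U\cap\cK_\QQ$ with $h,h'\in B$. Changing one coordinate at a time, we find rational vectors $h=h_0,h_1,\dots,h_b=h'$ in $B$ with $h_j-h_{j-1}\in\QQ v_j$. Put
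\[
t_j=t(h_{j-1},v_j)=t(h_j,v_j),\qquad 1\leq j\leq b.
\]
The points $(t_j,h_{j-1})$ and $(t_j,h_j)$ lie in $\mathcal U$, and the fibres of $\mathcal U$ are connected. Hence
\[
(t,h_0)\sim(t_1,h_0)\sim(t_1,h_1)\sim(t_2,h_1)\sim\dots\sim(t_b,h_b)\sim(t',h_b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connect}]
Every family is locally pulled back from a Kuranishi family. By subdividing paths, we write the given operator as a composition of parallel transports in Kuranishi families over balls $D_1,\dots,D_r$. Consecutive families are linked by an isomorphism between two fibres, which need not be projective.

By \S\ref{ss:facts}(c), a Kuranishi family is universal at each point of its base, since the classifying map commutes with the period maps. Each linking isomorphism therefore extends to an isomorphism of the two families over small balls. We can then move the link to a nearby projective fibre without changing the operator. The local systems on each $D_j$ are trivial, so the theorem follows from Proposition \ref{prop:local}.
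\end{proof}

\end{document}
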